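\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\hn}{\hat n}
\newcommand{\hN}{\hat N}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{The Gutzwiller wave function has a gapped parent Hamiltonian\\
and can be prepared in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
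We prove that the Gutzwiller wave function built on any Slater determinant is the ground
state of an explicit Hamiltonian with spectral gap at least one, on any number of sites and
for every nonzero value of the projection parameter. From this we obtain quantum circuits of
polynomial size that prepare it. The fully projected state is also prepared efficiently,
both at half filling and on homogeneous lattices at lower filling.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Place two fermionic modes, $x\!\up$ and $x\!\dn$, at each site $x$ of a set $V$ of $n$ sites.
The Gutzwiller wave function~\cite{Gutzwiller} with parameter $g\in[0,1]$, built on a
normalized $N$-particle Slater determinant $\Phi$, is
\begin{equation}
\psi_g=\frac{1}{\sqrt{Z_g}}\,g^{D}\Phi,
\label{eq:gutzwiller}
\end{equation}
where the operator
\begin{equation}
D=\sum_{x\in V}\hn_{x\up}\hn_{x\dn}
\end{equation}
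counts doubly occupied sites, and the normalization is
\begin{equation}
Z_g=\|g^D\Phi\|^2.
\end{equation}
At $g=0$ we read $g^D$ as the projector onto $D=0$, and we require $Z_0>0$. The
states~\eqref{eq:gutzwiller} are the basic variational states for the Hubbard and $t$--$J$
models, and at $g=0$ they include the standard fermionic trial states for quantum spin
liquids~\cite{Gros,Wen}.

These states are natural starting points for quantum simulation, so one would like to
prepare them on a quantum computer. The determinant $\Phi$ is easy to
prepare~\cite{Kivlichan}, but $g^D$ is not unitary. The circuits of Murta and
Fern\'andez-Rossier~\cite{Murta} and of Seki, Otsuka and Yunoki~\cite{Seki} apply it by
post-selection, and succeed with a probability that decays exponentially in $n$. Kang, Kwon,
Scarola and Park~\cite{Kang} recently reduced the overhead from $Z_0^{-1}$ to $Z_0^{-1/2}$
by amplitude amplification, which leaves it exponential. The same overhead is discussed
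in~\cite{Corbett}.

A related structural question is whether $\psi_g$ is the gapped ground state of a reasonable
Hamiltonian. Exact results are available in one dimension~\cite{MetznerVollhardt}, where the
fully projected half-filled Fermi sea is the ground state of the Haldane--Shastry
chain~\cite{Haldane,Shastry}. In any dimension, a Hamiltonian that annihilates $\psi_g$ can
be written down by Witten's conjugation~\cite{Witten,Wouters}. Conjugation preserves the
kernel but not the spectrum, however, and the gaps obtained by this method in~\cite{Wouters}
are for particular chains. Two recent preprints bear on the effect of partial projection.
The first~\cite{LeeYangGutzwiller} studies the Lee--Yang zeros and the phases of
Gutzwiller-projected states. The second~\cite{Dephasing} rules out symmetry breaking in the
closely related problem of finite dephasing. We know of no earlier proof of a gap that
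covers all $g>0$.

Classically, $\psi_g$ is studied by variational Monte Carlo~\cite{CCK,Gros}, which samples
the squared amplitudes by moving one particle at a time. The strongest rigorous result that
applies here is the following.

\begin{theorem}[Chen--Liu~\cite{ChenLiu}]
\label{thm:CL}
Let $p$ and $q$ be multi-affine polynomials in $m$ variables which have nonnegative
coefficients and are log-concave on the positive orthant. Suppose that we have oracles for
their coefficients, one monomial in the support of each, and a bound $R$ on the ratio of any
two nonzero coefficients of either. Then a randomized algorithm estimates any given
coefficient of $pq$ to relative error $\epsilon$ in
$\widetilde O(m^{11}(m+\log R)^2\epsilon^{-2})$ operations.
\end{theorem}

\begin{remark}
\label{rem:CL}
The norm $Z_g$ is such a coefficient. Theorem~\ref{thm:CL}, combined with the generic
passage from marginals to state preparation~\cite{GroverRudolph}, should therefore already
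give some polynomial-size circuit for~\eqref{eq:gutzwiller}. The exponent would be far
larger than ours. That route gives no information about a Hamiltonian, and it needs the
correlating factor to be diagonal in the occupation numbers.
\end{remark}

In this article we show that the conjugated Hamiltonian has gap at least one, for every
Slater determinant and every $g>0$. We deduce that $\psi_g$ can be prepared with
$\widetilde O(n^{7/2}/g)$ gates. Both results extend to several orbitals per site, and to
correlating factors with a weak non-diagonal part. The gap also shows that partial
projection leaves a band insulator in the same gapped phase. To reach $g=0$ we treat doubly
occupied sites as defects, allow them with a polynomially small weight, and bound their
total probability by a correlation inequality. Defects are used in this way for perfect
matchings in~\cite{JerrumSinclair} and for the Ising model in~\cite{CGHT}.

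The proof of the gap is an operator form of the Bochner method~\cite{BakryEmery,BCDP}: we
bound $H^2$ from below in terms of $H$. A commutative form of that method underlies
Theorem~\ref{thm:CL}, and Hastings~\cite{Hastings} squared a Hamiltonian to prove stability
of free fermions under weak interactions. What allows arbitrarily strong projection here is
that the resulting error term is a sum over single sites, and repulsion gives each summand
the favourable sign.

We do not treat paired (BCS) reference states, which are the test case in~\cite{Kang}. Nor
do we treat $g=0$ below half filling when $\Phi$ has no symmetry.

\subsection{Outline}
Notation is fixed in Section~\ref{sec:prelim}, and the theorems are stated in
Section~\ref{sec:main}. Section~\ref{sec:defs} constructs the parent Hamiltonian and relates
it to a classical Markov chain. The gap is proved in Section~\ref{sec:gap}, together with
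two physical consequences. Section~\ref{sec:mixing} bounds the mixing time of the chain and
the density of doubly occupied sites. The circuits are constructed in
Section~\ref{sec:prep}.

\subsection{Preliminaries}
\label{sec:prelim}
We allow a fixed number $d\ge2$ of modes per site, and write $\sM=V\times\{1,\dots,d\}$ for
the set of modes. The notation $s\in x$ means that mode $s$ belongs to site $x$. The
annihilation operators $c_s$ act on the Fock space $\sF=\bigoplus_m\sF_m$, where $\sF_m$ is
the $m$-particle sector. They satisfy $\{c_s,c_t\}=0$ and
$\{c_s,c_t^\dagger\}=\delta_{st}$. We put $\hn_x=\sum_{s\in x}c_s^\dagger c_s$ and
$\hN=\sum_x\hn_x$. The occupation basis is $(|S\rangle)_{S\subseteq\sM}$, and $n_x(S)$ is
the number of modes of $S$ at $x$. Inner products are antilinear in the first argument.

A Slater determinant is a vector
$\Phi=c^\dagger(w_1)\cdots c^\dagger(w_N)|\emptyset\rangle$, where
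$w_1,\dots,w_N\in\CC^{\sM}$ are orthonormal, $N\ge1$, and
$c^\dagger(w)=\sum_sw(s)c_s^\dagger$. Let $\sW$ be the span of the $w_i$, and let $\Pi$ be
the orthogonal projector of $\CC^{\sM}$ onto $\sW^\perp$, the space of empty orbitals. We
make no assumption on $\sW$. In particular, spin need not be conserved.

By a \emph{correlator} we mean an operator
\begin{equation}
\Lambda=\prod_{x\in V}\Lambda_x,\qquad \Lambda_x=g_x^{\binom{\hn_x}{2}}\,e^{A_x}.
\label{eq:correlator}
\end{equation}
Here $g_x\in(0,1]$, and $A_x$ is a Hermitian polynomial in the operators of site $x$ which
commutes with $\hn_x$ and satisfies $\|A_x\|\le1/(20d)$. The terms $A_x$ may, for instance,
describe a weak Hund coupling~\cite{BWG}. We set
\[
\psi=\frac{\Lambda\Phi}{\|\Lambda\Phi\|},\qquad
\kappa=\begin{cases}1&\text{if all $A_x$ vanish,}\\ 1/2&\text{otherwise.}\end{cases}
\]
The \emph{Gutzwiller case} is $d=2$, $A_x=0$ and $g_x=g$, where $\psi=\psi_g$. In that case
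we write $\mu_g(S)=|\langle S|\psi_g\rangle|^2$. We call $\Phi$ \emph{homogeneous} if the
law of $(n_x(S))_{x\in V}$ under $\mu_1$ is invariant under a transitive group of
permutations of $V$. This holds for every determinant of plane waves on a torus, and more
generally whenever $\Phi$ is translation invariant up to a gauge transformation.

Modes are encoded in qubits by the Jordan--Wigner transformation, and a gate is an arbitrary
two-qubit unitary. A circuit \emph{prepares $\psi$ to error $\epsilon$} if it maps the
all-zero state to within distance $\epsilon$ of $\psi\otimes|0\cdots0\rangle$, up to a
phase. Classical computation is measured in arithmetic operations. Implicit constants may
depend on $d$.

\subsection{Statement of Main Results}
\label{sec:main}
Define the \emph{dressed fermions} and the \emph{parent Hamiltonian} by
\begin{equation}
b_s=\Lambda c_s\Lambda^{-1},\qquad H=\sum_{s,t\in\sM}\Pi_{st}\,b_s^\dagger b_t.
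\label{eq:H}
\end{equation}
In the Gutzwiller case this is a hopping Hamiltonian with occupation-dependent amplitudes,
\begin{equation}
H_g=\sum_{x,y\in V}\ \sum_{\sigma,\tau\in\{\up,\dn\}}\Pi_{x\sigma,y\tau}\;
g^{-\hn_{x\bar\sigma}}\,c_{x\sigma}^\dagger c_{y\tau}\,g^{-\hn_{y\bar\tau}},
\label{eq:Hg}
\end{equation}
where a bar reverses the spin.

\begin{theorem}
\label{thm:gap}
For every Slater determinant and every correlator, $H$ is positive semidefinite, conserves
particle number, and annihilates $\psi$. Moreover,
\begin{align*}
H&\succeq\kappa\,(1-|\psi\rangle\langle\psi|)&&\text{on }\sF_N,\\
H&\succeq\kappa\,k&&\text{on }\sF_{N+k},\quad k\ge1.
\end{align*}
\end{theorem}

\begin{theorem}
\label{thm:prep}
Consider any Slater determinant and any correlator, and let $g=\min_xg_x$ and
$\epsilon\in(0,1)$. The state $\psi$ can be prepared to error $\epsilon$ by an explicit
circuit of
\[
O\!\left(n^{7/2}\,g^{1-d}\,\log^3\frac{2n}{g\epsilon}\right)
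\]
gates.
\end{theorem}

\begin{theorem}
\label{thm:full}
Let $d=2$ and $\epsilon\in(0,1)$. In each of the following cases, a quantum algorithm
succeeds with probability at least $1-\epsilon$ in preparing $\psi_0$ to error $\epsilon$,
using $O(n^{9/2}\log^4(2n/\epsilon))$ gates.
\begin{enumerate}
\item[(a)] $\Phi$ is homogeneous and $N\le n$. In this case $Z_0>0$ automatically.
\item[(b)] $N=n$ and $Z_0>0$. In this case the algorithm first runs a classical randomized
computation, in time polynomial in $n$, $\log Z_0^{-1}$ and $\log\epsilon^{-1}$.
\end{enumerate}
\end{theorem}

The classical step in (b) uses the \emph{exchange process} of Section~\ref{sec:exchange},
which is the heat-bath form of the one-particle update of variational Monte Carlo.

\begin{theorem}
\label{thm:mixing}
In the Gutzwiller case with $g>0$, the exchange process has relaxation time
$\rel\le N/g^2$. When started from a sample of $\mu_1$, its law is within total variation
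distance $\delta$ of $\mu_g$ after
\[
\left\lceil\frac{N}{g^2}\left(\frac N2\log\frac1g+\log\frac1\delta\right)\right\rceil
\]
steps.
\end{theorem}

The main technical result of~\cite{ChenLiu} is a Poincar\'e inequality of the same kind, and
we do not claim that polynomial mixing is new. We include Theorem~\ref{thm:mixing} because
it follows in a few lines from Theorem~\ref{thm:gap}, and its bound on $\rel$ is sharp up to
a factor of two.

\section{Definition of the parent Hamiltonian and exchange process}
\label{sec:defs}
\subsection{Dressed fermions}
Each $\Lambda_x$ commutes with $\hn_x$, so it is an even polynomial in the operators of site
$x$. It therefore commutes with all operators of other sites. Hence for $s\in x$ we have
$b_s=\Lambda_xc_s\Lambda_x^{-1}$, which is an odd polynomial in the operators of site $x$.
Since $\binom{k+1}2-\binom k2=k$,
\begin{equation}
b_s=g_x^{-\hn_x}a_s,\qquad\text{where } a_s=e^{A_x}c_se^{-A_x}.
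\label{eq:b}
\end{equation}
The operator $a_s$ lowers $\hn_x$ by one. Its range has $\hn_x\le d-1$, so
\begin{equation}
\|b_s\|\le g_x^{1-d}\,e^{2\|A_x\|}.
\label{eq:bnorm}
\end{equation}
The dressed fermions do not satisfy the canonical anticommutation relations, but one of
those relations survives exactly and the other survives as an inequality.

\begin{lemma}
\label{lem:curvature}
For all $s,t\in\sM$ we have $\{b_s,b_t\}=0$. For every family $(\omega_s)_{s\in\sM}$ of
vectors in $\sF$,
\begin{equation}
\sum_{s,t\in\sM}\langle\omega_s,\{b_s,b_t^\dagger\}\,\omega_t\rangle
\ \ge\ \kappa\sum_{s\in\sM}\|\omega_s\|^2.
\label{eq:curvature}
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the relation $\{c_s,c_t\}=0$ conjugated by $\Lambda$.

Odd operators of different sites anticommute, so $\{b_s,b_t^\dagger\}=0$ unless $s$ and $t$
belong to the same site. It therefore suffices to prove~\eqref{eq:curvature} with $s$ and
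$t$ restricted to one site $x$. The operators $b_sb_t^\dagger$ and $b_t^\dagger b_s$ then
commute with $\hn_x$, so we may assume that all the $\omega_s$ lie in the eigenspace
$\hn_x=k$. On that eigenspace, \eqref{eq:b} gives
\[
b_sb_t^\dagger=g_x^{-2k}\,a_sa_t^\dagger,\qquad
b_t^\dagger b_s=g_x^{-2(k-1)}\,a_t^\dagger a_s.
\]
If $k=0$ then $a_t^\dagger a_s$ vanishes, and so
$\{b_s,b_t^\dagger\}=\{a_s,a_t^\dagger\}$. If $k\ge1$ then
\[
\{b_s,b_t^\dagger\}
=g_x^{-2(k-1)}\Big(\{a_s,a_t^\dagger\}+(g_x^{-2}-1)\,a_sa_t^\dagger\Big).
\]
The prefactor is at least $1$. The last term contributes nonnegatively, because
$g_x\le1$ and
\[
\sum_{s,t\in x}\langle\omega_s,a_sa_t^\dagger\omega_t\rangle
=\Big\|\sum_{t\in x}a_t^\dagger\omega_t\Big\|^2.
\]
It remains to prove the inequality with $a$ in place of $b$.

If $A_x=0$ then $\{a_s,a_t^\dagger\}=\delta_{st}$, and the inequality holds with constant
$1$. In general, expanding $a_s$ in iterated commutators gives
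\[
\|a_s-c_s\|\le e^{2\|A_x\|}-1\le\frac{e^{1/10}-1}{d}<\eta,\qquad
\text{where }\eta=\frac{0.11}{d}.
\]
Thus $\|\{a_s,a_t^\dagger\}-\delta_{st}\|\le4\eta+2\eta^2$. By the Cauchy--Schwarz
inequality, the quadratic form differs from $\sum_{s\in x}\|\omega_s\|^2$ by at most
$d(4\eta+2\eta^2)\sum_{s\in x}\|\omega_s\|^2$. Finally, $d(4\eta+2\eta^2)<1/2$.
\end{proof}

\subsection{Parent Hamiltonian}
Fix an orthonormal basis $(u_i)$ of $\sW^\perp$, and let $(e_s)$ be the standard basis of
$\CC^{\sM}$. Define operators $B_i$ on $\sF$, and a map $T:\sF\to\CC^{\sM}\otimes\sF$, by
\begin{equation}
B_i=\sum_{s}\overline{u_i(s)}\,b_s,\qquad T\phi=\sum_s(\Pi e_s)\otimes b_s\phi.
\label{eq:BT}
\end{equation}
Since $\Pi_{st}=\sum_iu_i(s)\overline{u_i(t)}=\langle\Pi e_s,\Pi e_t\rangle$, we have
\begin{equation}
H=\sum_iB_i^\dagger B_i=T^\dagger T.
\label{eq:factor}
\end{equation}
In particular, $H$ is positive semidefinite and commutes with $\hN$.

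\begin{lemma}
\label{lem:kernel}
The kernel of $H$ in $\sF_N$ is spanned by $\psi$, and its kernel in $\sF_m$ is trivial for
$m>N$.
\end{lemma}

\begin{proof}
By~\eqref{eq:factor}, $H\phi=0$ if and only if $B_i\phi=0$ for all $i$. We have
$B_i=\Lambda\,c(u_i)\Lambda^{-1}$, where $c(u_i)$ is the adjoint of $c^\dagger(u_i)$. So the
condition says that every orbital $u_i$ is empty in $\Lambda^{-1}\phi$. Equivalently,
$\Lambda^{-1}\phi$ lies in the exterior algebra of $\sW$. The degree $N$ part of this
algebra is spanned by $\Phi$, and it has no part of higher degree. The claim follows because
$\Lambda$ conserves particle number.
\end{proof}

\subsection{Exchange process}
\label{sec:exchange}
In this subsection $d=2$ and $A_x=0$, but $g_x$ may depend on $x$. Let
$\mu(S)=|\langle S|\psi\rangle|^2$, and write $Y+t$ for $Y\cup\{t\}$. The exchange process
is the Markov chain on the support of $\mu$ which moves from $S$ as follows:
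\begin{itemize}
\item delete a uniformly random element of $S$, leaving a set $Y$;
\item choose $t\notin Y$ with probability proportional to $\mu(Y+t)$, and move to $Y+t$.
\end{itemize}
A step requires at most $2n$ determinant evaluations. Under stationarity, the two steps are
adjoint conditional expectations. The chain is therefore reversible with respect to $\mu$
and has nonnegative spectrum. Its Dirichlet form is
\begin{equation}
\sE(F)=\frac1N\sum_{|Y|=N-1}\ \min_{\gamma\in\RR}\
\sum_{t\notin Y}\mu(Y+t)\,\big(F(Y+t)-\gamma\big)^2,
\label{eq:dirichlet}
\end{equation}
and its relaxation time $\rel$ is the least constant for which
$\var_\mu F\le\rel\,\sE(F)$ for all real $F$.

As in~\cite{BGL}, we compare the chain with the Hamiltonian by testing $H$ on the vectors
$F\psi=\sum_SF(S)\langle S|\psi\rangle\,|S\rangle$.

\begin{lemma}
\label{lem:compare}
For every real function $F$, and every choice of real numbers $\gamma_Y$,
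\[
\langle F\psi,HF\psi\rangle\le\sum_{|Y|=N-1}\ \sum_{x\in V}\ \sum_{t\in x,\ t\notin Y}
g_x^{-2n_x(Y)}\,\mu(Y+t)\,\big(F(Y+t)-\gamma_Y\big)^2.
\]
\end{lemma}

\begin{proof}
Define $v_Y,z_Y\in\CC^{\sM}$ by $v_Y(t)=\langle Y|b_tF\psi\rangle$ and
$z_Y(t)=\langle Y|b_t\psi\rangle$. Both vanish for $t\in Y$. For $t\in x$ with $t\notin Y$,
\eqref{eq:b} gives
\[
v_Y(t)=F(Y+t)\,z_Y(t),\qquad |z_Y(t)|^2=g_x^{-2n_x(Y)}\mu(Y+t).
\]
Since $T\psi=0$, we have $\Pi z_Y=0$ for every $Y$. Therefore
\[
\|TF\psi\|^2=\sum_Y\|\Pi v_Y\|^2=\sum_Y\|\Pi(v_Y-\gamma_Yz_Y)\|^2
\le\sum_Y\|v_Y-\gamma_Yz_Y\|^2,
\]
which is the stated bound.
\end{proof}

\section{Proof of the Gap}
\label{sec:gap}
Theorem~\ref{thm:gap} rests on the following operator inequality.

\begin{lemma}
\label{lem:bochner}
On the whole Fock space,
\[
H^2\succeq\kappa H+\sum_iB_i^\dagger HB_i.
\]
\end{lemma}

We first deduce the theorem, and then prove the lemma.

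\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $E_m\ge0$ be the least eigenvalue of $H$ on $\sF_m$. Suppose that $\phi\in\sF_m$ is a
unit eigenvector with eigenvalue $E>0$, where $m\ge1$. Each $B_i\phi$ lies in $\sF_{m-1}$,
and $\sum_i\|B_i\phi\|^2=E$. Lemma~\ref{lem:bochner} thus gives
$E^2\ge\kappa E+E_{m-1}E$, that is,
\begin{equation}
E\ge\kappa+E_{m-1}.
\label{eq:step}
\end{equation}
For $m=N$, this shows that every nonzero eigenvalue is at least $\kappa$, and
Lemma~\ref{lem:kernel} identifies the kernel. For $m>N$ there is no zero eigenvalue, again
by Lemma~\ref{lem:kernel}, so~\eqref{eq:step} gives $E_m\ge\kappa+E_{m-1}$. Since $E_N=0$,
induction yields $E_{N+k}\ge\kappa k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bochner}]
By Lemma~\ref{lem:curvature} we have $B_iB_j=-B_jB_i$. Hence
\begin{align*}
H^2&=\sum_{i,j}B_i^\dagger B_iB_j^\dagger B_j\\
&=\sum_{i,j}B_i^\dagger\{B_i,B_j^\dagger\}B_j-\sum_{i,j}B_i^\dagger B_j^\dagger B_iB_j\\
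&=\sum_{i,j}B_i^\dagger\{B_i,B_j^\dagger\}B_j+\sum_iB_i^\dagger HB_i.
\end{align*}
To bound the first sum, fix $\phi\in\sF$ and set $\omega_s=\sum_iu_i(s)B_i\phi$. From
\eqref{eq:BT},
\[
\{B_i,B_j^\dagger\}=\sum_{s,t}\overline{u_i(s)}\,u_j(t)\,\{b_s,b_t^\dagger\}.
\]
Using~\eqref{eq:curvature}, we obtain
\[
\sum_{i,j}\langle B_i\phi,\{B_i,B_j^\dagger\}B_j\phi\rangle
=\sum_{s,t}\langle\omega_s,\{b_s,b_t^\dagger\}\omega_t\rangle
\ge\kappa\sum_s\|\omega_s\|^2.
\]
The $u_i$ are orthonormal, so
$\sum_s\|\omega_s\|^2=\sum_i\|B_i\phi\|^2=\langle\phi,H\phi\rangle$.
\end{proof}

We record two consequences for the Gutzwiller case. They may overlap with conclusions
of~\cite{LeeYangGutzwiller,Dephasing}, and we claim no priority for the qualitative
statement that partial projection creates no order.

\begin{corollary}
\label{cor:phase}
For every $g\in(0,1]$, the Hamiltonian $K_g=H_g+\frac12(N-\hN)$ has $\psi_g$ as its unique
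ground state on the whole Fock space, and its gap is at least $1/2$.
\end{corollary}

\begin{proof}
On $\sF_N$ we have $K_g=H_g$. For $k\ge1$, we have $K_g\succeq k-k/2$ on $\sF_{N+k}$ by
Theorem~\ref{thm:gap}, and $K_g\succeq k/2$ on $\sF_{N-k}$ because $H_g\succeq0$.
\end{proof}

Suppose that $\Phi$ fills the lower bands of a short-range insulator, so that $\Pi_{st}$
decays exponentially with distance. By~\eqref{eq:Hg}, for any $g_0>0$ the operators $K_g$
with $g\in[g_0,1]$ form a smooth path of Hamiltonians with exponentially decaying two-site
interactions. The endpoint $K_1$ is the flattened band Hamiltonian. The gap along the path
is at least $1/2$ at every system size, so $\psi_{g_0}$ and $\Phi$ lie in the same gapped
phase.

The second consequence needs no decay of $\Pi$, so it applies to Fermi seas as well.

\begin{corollary}
\label{cor:order}
Let $O$ be a sum of even operators of norm at most $1$, with every site in the support of at
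most $R$ of them. Suppose that $[\hN,O]=kO$ for some $k\ge0$. Then for $g>0$,
\[
\big\|\big(O-\langle\psi_g,O\psi_g\rangle\big)\psi_g\big\|^2\le\frac{8R^2n}{g^2}.
\]
\end{corollary}

\begin{proof}
The vector $O\psi_g$ lies in $\sF_{N+k}$. By Theorem~\ref{thm:gap}, the left side is at most
$\sum_i\|B_iO\psi_g\|^2$. Since $B_i\psi_g=0$ and the $u_i$ are orthonormal,
\[
\sum_i\|B_iO\psi_g\|^2=\sum_i\|[B_i,O]\psi_g\|^2\le\sum_s\|[b_s,O]\psi_g\|^2.
\]
There are $2n$ modes, and $\|[b_s,O]\|\le2R/g$ by~\eqref{eq:bnorm}.
\end{proof}

At fixed $g>0$, all connected magnetic, charge and pair structure factors are therefore
bounded uniformly in the volume.

\section{Rapid mixing and double occupancy}
\label{sec:mixing}
Throughout this section $d=2$ and $A_x=0$. We have
$\|F\psi\|^2-|\langle\psi,F\psi\rangle|^2=\var_\mu F$. Theorem~\ref{thm:gap} and
Lemma~\ref{lem:compare} therefore give, for any numbers $\gamma_Y$,
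\begin{equation}
\var_\mu F\le\sum_{|Y|=N-1}\ \sum_{x\in V}\ \sum_{t\in x,\ t\notin Y}
g_x^{-2n_x(Y)}\,\mu(Y+t)\,\big(F(Y+t)-\gamma_Y\big)^2.
\label{eq:poincare}
\end{equation}

\subsection{Mixing time}
\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Every term of~\eqref{eq:poincare} has $n_x(Y)\le1$, because $t$ is an empty mode of site
$x$. Taking $\gamma_Y$ to be the minimizers in~\eqref{eq:dirichlet} gives
$\var_{\mu_g}F\le Ng^{-2}\sE(F)$, which is the bound on $\rel$.

The measures $\mu_1$ and $\mu_g$ have the same support. On it,
$\mu_1/\mu_g=Z_g\,g^{-2D}\le g^{-N}$, since $Z_g\le1$ and $D\le N/2$. The density
$\mu_1/\mu_g$ thus has norm at most $g^{-N/2}$ in $L^2(\mu_g)$. After $m$ steps, the total
variation distance to $\mu_g$ is at most $\frac12g^{-N/2}e^{-m/\rel}$, and the stated bound
follows.
\end{proof}

The initial law $\mu_1$ is a determinantal point process, and can be sampled exactly in
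polynomial time~\cite{HKPV}.

\begin{remark}
To see that the bound on $\rel$ is nearly sharp, group the sites into pairs $\{x,y\}$, and
fill the orbitals $(e_{x\sigma}+e_{y\sigma})/\sqrt2$ for both spins. Let $F$ be the
difference between the up and down occupations of one site. Then $\var F=(1+g^2)^{-1}$ and
$\sE(F)=2N^{-1}g^2(1+g^2)^{-2}$. Hence $\rel\ge N/(2g^2)$.
\end{remark}

\subsection{Bounds on double occupancy}
We will use the fact that rescaling sites preserves Slater determinants. For
$\theta\in\RR^V$, let $\Phi^\theta$ be the normalization of
$\exp(\frac12\sum_x\theta_x\hn_x)\Phi$. This is the Slater determinant whose orbitals span
the image of $\sW$ under multiplication by $e^{\theta_x/2}$ at each site $x$.

\begin{lemma}
\label{lem:logconcave}
In the Gutzwiller case with $g>0$, fix a site $x$ and let $p_k=\mu_g(n_x=k)$. Then
\[
p_0\,p_2\le g^2p_1^2.
\]
\end{lemma}

\begin{proof}
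Let $r_k$ be the probability that $n_x=k$ when $g_x$ is changed to $1$ and the other
parameters are left equal to $g$. Then $(p_0,p_1,p_2)$ is proportional to
$(r_0,r_1,g^2r_2)$, so it suffices to show that $r_0r_2\le r_1^2$.

Keep $g_x=1$, and replace $\Phi$ by $\Phi^\theta$, where $\theta_x=\log\zeta$ and $\theta$
vanishes elsewhere. The law of $n_x$ becomes $q_k\propto\zeta^kr_k$.
Apply~\eqref{eq:poincare} to this state, with $F$ the indicator of $n_x=0$ and $\gamma_Y$
the indicator of $n_x(Y)=0$. A term is nonzero only if $n_x(Y)=0$ and $t\in x$. Each set $S$
with $n_x(S)=1$ arises in this way exactly once, so the right side equals $q_1$. Therefore
\[
q_0(q_1+q_2)\le q_1=q_1(q_0+q_1+q_2),
\]
which simplifies to $q_0q_2\le q_1(q_1+q_2)$. In terms of the $r_k$, this reads
$r_0r_2\le r_1^2+\zeta r_1r_2$. Now let $\zeta\to0$.
\end{proof}

\begin{corollary}
\label{cor:defects}
Let $g>0$ and $\eta\ge0$. If the mean of $n_x$ under $\mu_g$ is at most $1+\eta$ for every
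$x$, then
\[
\frac{Z_0}{Z_g}=\mu_g(D=0)\ge1-n(g+\eta).
\]
\end{corollary}

\begin{proof}
The mean of $n_x$ is $1+p_2-p_0$, so $p_0\ge p_2-\eta$. Lemma~\ref{lem:logconcave} gives
$p_2(p_2-\eta)\le g^2$, and hence $p_2\le g+\eta$. Now take a union bound over the sites.
\end{proof}

\section{Polynomial-time preparation}
\label{sec:prep}
We use three standard tools. A circuit \emph{encodes} a linear map if that map is the block
of the circuit in which specified ancillas are zero on input and specified ancillas are zero
on output. A \emph{selective phase} about a unit vector $\phi$ is a unitary
$1+(e^{i\alpha}-1)|\phi\rangle\langle\phi|$.

\begin{enumerate}
\item[(Q1)] A Slater determinant on $m$ modes can be prepared exactly with $O(m^2)$
gates~\cite{Kivlichan}. Any unitary on $k$ qubits can be implemented with $O(4^k)$
gates~\cite{SBM}.
\item[(Q2)] Suppose that a circuit of $G$ gates encodes a map $X$, and let
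$\Delta,\delta\in(0,1)$. Then a circuit of $O(G\Delta^{-1}\log(2/\delta))$ gates encodes
$p(\sqrt{X^\dagger X})$, where $p$ is a polynomial with $p(0)=1$ and $|p|\le\delta$ on
$[\Delta,1]$~\cite{GSLW,LinTong}.
\item[(Q3)] Let $\phi$ and $\phi'$ be unit vectors with
$|\langle\phi,\phi'\rangle|\ge1/2$. Then a fixed sequence of $O(\log(2/\delta))$ selective
phases about $\phi$ and $\phi'$ maps $\phi$ to within distance $\delta$ of $\phi'$, up to a
phase~\cite{YLC}.
\end{enumerate}

\subsection{Partial projection}
We follow a path of ground states, as in~\cite{AharonovTaShma,Wocjan}. Working with $T$
instead of $H$ saves a square root, as in~\cite{SommaBoixo}.

\begin{lemma}
\label{lem:phase}
Consider any correlator with $\min_xg_x\ge g$, and let $\delta\in(0,1)$. Any selective phase
about $\psi$ can be implemented, with error at most $2\delta$ on unit vectors of $\sF_N$
with zeroed ancillas, using $O(n^{5/2}g^{1-d}\log(2/\delta))$ gates.
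\end{lemma}

\begin{proof}
Put $m=dn$ and $\beta=2g^{1-d}$, so that $\|b_s\|\le\beta$ by~\eqref{eq:bnorm}. We encode
$T/(\beta\sqrt m)$ in three steps.
\begin{enumerate}
\item Prepare an index register of $\lceil\log_2m\rceil$ qubits in the state
$m^{-1/2}\sum_se_s$.
\item For each $s$, controlled on the index being $s$, apply a unitary that encodes
$b_s/\beta$ using one shared ancilla. This unitary is a Jordan--Wigner string times an
operator on $d+1$ qubits, so it costs $O(n)$ gates, including the control.
\item Apply to the index register a unitary that encodes $\Pi$, using a second ancilla.
\end{enumerate}
By~\eqref{eq:BT}, the block in which both ancillas are zero is $T/(\beta\sqrt m)$. By (Q1),
the circuit has $O(n^2)$ gates.

Apply (Q2) with $\Delta=\sqrt\kappa/(\beta\sqrt m)$, and call the resulting circuit $U$. It
has the stated size. Let $Q$ be the projector onto zeroed ancillas. Then $QU$ fixes
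$\psi\otimes|0\rangle$, because $H\psi=0$ and $p(0)=1$. By Theorem~\ref{thm:gap}, we have
$\|QU(\phi\otimes|0\rangle)\|\le\delta\|\phi\|$ for every $\phi\in\sF_N$ orthogonal to
$\psi$. Now consider
\[
U^\dagger e^{i\alpha Q}U=1+(e^{i\alpha}-1)\,U^\dagger QU.
\]
This operator multiplies $\psi\otimes|0\rangle$ by $e^{i\alpha}$, and it moves each
$\phi\otimes|0\rangle$ as above by at most $2\delta\|\phi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prep}]
Write $\Lambda=e^{-J}$, where
\[
J=\sum_x\left(\log(1/g_x)\binom{\hn_x}2-A_x\right).
\]
Then $J$ is Hermitian and $\|J\|=O(n\log(2/g))$. For $\tau\in[0,1]$, the operator
$e^{-\tau J}$ is a correlator, with parameters $g_x^\tau\ge g$ and $\tau A_x$. Let
$\psi(\tau)$ be the normalization of $e^{-\tau J}\Phi$, so that $\psi(0)=\Phi$ and
$\psi(1)=\psi$. Differentiating gives
\[
\frac{d\psi(\tau)}{d\tau}=-\big(J-\langle\psi(\tau),J\psi(\tau)\rangle\big)\psi(\tau),
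\]
and this vector has norm at most $\|J\|$. Choose an integer $r=O(n\log(2/g))$ with
$r\ge\max(1,\|J\|)$. The unit vectors $\psi(j/r)$ and $\psi((j+1)/r)$ are at distance at
most $1$, so their overlap is at least $1/2$.

Prepare $\Phi$ by (Q1). Pass from each $\psi(j/r)$ to the next by (Q3), with error
$\epsilon/(2r)$. With exact selective phases, the final error is at most $\epsilon/2$, and
the state remains in $\sF_N$ throughout. The number of selective phases used is
$\ell=O(r\log(2r/\epsilon))$. Replace each of them by the circuit of Lemma~\ref{lem:phase},
with $\delta=\epsilon/(4\ell)$. By the triangle inequality, this adds at most $\epsilon/2$
to the error. The total number of gates is
$O(\ell\,n^{5/2}g^{1-d}\log(2\ell/\epsilon))$, which is within the stated bound.
\end{proof}

\subsection{Full projection}
\begin{proof}[Proof of Theorem~\ref{thm:full}]
Set $g=\eta=1/(4n)$. Suppose first that every site has mean occupation at most $1+\eta$
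under $\mu_g$. By Corollary~\ref{cor:defects}, the projection of $\psi_g$ onto $D=0$ has
squared norm at least $1/2$. This projection is a multiple of $\psi_0$.

Prepare $\psi_g$ by Theorem~\ref{thm:prep}, with error a small constant multiple of
$\epsilon$. Then measure whether $D=0$, which takes $O(n)$ gates. The measurement succeeds
with probability at least $1/3$, and on success it leaves $\psi_0$ to error $\epsilon$.
Making $O(\log(2/\epsilon))$ attempts reduces the failure probability to $\epsilon/2$, and
gives the stated gate count. It remains to arrange the bound on the mean occupations.

(a) The factor $g^{2D}$ is invariant under permutations of the sites. If $\Phi$ is
homogeneous, all sites therefore have the same mean occupation under $\mu_g$, namely
$N/n\le1$.

(b) We balance the occupations with external fields, following Chen and Liu~\cite{ChenLiu}.
When $N=n$, the condition $D=0$ forces $n_x=1$ at every site. Replacing $\Phi$ by
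$\Phi^\theta$ thus leaves $\psi_0$ unchanged. Define
\[
f(\theta)=\log\sum_S|\langle S|\Phi\rangle|^2\,g^{2D(S)}
\exp\Big(\sum_x\theta_x\,(n_x(S)-1)\Big).
\]
We have $f(0)\le0$. Keeping only the terms with $D=0$ shows that $f(\theta)\ge\log Z_0$ for
all $\theta$. The gradient and Hessian of $f$ are the mean and covariance of the vector
$(n_x-1)_{x\in V}$ under the measure $\mu_g$ built on $\Phi^\theta$. This vector has squared
length at most $n$, so $\nabla^2f\preceq nI$. It suffices to find $\theta$ with
$\|\nabla f(\theta)\|_2\le\eta$.

Start from $\theta=0$. In round $k$, use Theorem~\ref{thm:mixing} and Hoeffding's inequality
to compute a vector $v$ such that $\|v-\nabla f(\theta)\|_2\le\eta/4$, except with
probability $\epsilon/(4k^2)$. This takes time polynomial in $n$ and $\log(k/\epsilon)$.
With probability at least $1-\epsilon/2$, all of the estimates are accurate, and we assume
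that they are.

If $\|v\|_2\le3\eta/4$, stop, since then $\|\nabla f(\theta)\|_2\le\eta$. Otherwise replace
$\theta$ by $\theta-v/n$. In that case
$\langle\nabla f(\theta),v\rangle\ge\|v\|_2^2-\frac\eta4\|v\|_2\ge\frac23\|v\|_2^2$, and so
\[
f(\theta-v/n)\le f(\theta)-\frac1n\langle\nabla f(\theta),v\rangle+\frac{\|v\|_2^2}{2n}
\le f(\theta)-\frac{3\eta^2}{32n}.
\]
Since $f$ starts at most at $0$ and never falls below $\log Z_0$, the procedure stops within
$O(1+n^3\log Z_0^{-1})$ rounds.
\end{proof}

\end{document}
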